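\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\om}{\omega}
\newcommand{\ini}{\mathsf i}
\newcommand{\ter}{\mathsf t}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Derivative bounds for Perron--Frobenius eigenfunctions]{A short proof of the derivative bounds for Perron--Frobenius eigenfunctions of conformal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chousionis, Leykekhman, Urba\'nski and Wendt showed that the positive eigenfunction of the Perron--Frobenius operator of a finitely irreducible maximal conformal graph directed Markov system is real analytic, and that each of its derivatives is bounded by an explicit multiple of the eigenfunction. We give a short proof that starts directly from the eigenvalue equation. It needs no complexification, no Gibbs states and no convergence theorem for the iterates of the operator. It also gives a larger domain of analyticity and smaller constants.
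\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Bowen \cite{Bowen}, the Hausdorff dimension of a conformal fractal has been studied through a family of positive operators. For a conformal iterated function system $\{\phi_e\}_{e\in E}$ these are the \emph{Perron--Frobenius operators}
\[
F_tg(x)=\sum_{e\in E}\|D\phi_e(x)\|^t\,g(\phi_e(x)).
\]
Under the usual assumptions, the dimension of the limit set is the infimum of those $t$ for which the leading eigenvalue of $F_t$ is at most $1$. Mauldin and Urba\'nski \cite{MU} developed this theory for \emph{conformal graph directed Markov systems} (CGDMSs) with countable alphabets. Falk and Nussbaum \cite{FN} turned it into a numerical method by interpolating the positive eigenfunction $\rho_t$. To control the interpolation error one needs inequalities
\begin{equation}\label{eq:shape}
|D^\alpha\rho_t(x)|\le C\rho_t(x)
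\end{equation}
with explicit constants.

For complex continued fractions, Falk and Nussbaum proved \eqref{eq:shape} for unmixed derivatives of order at most four, and Brown \cite{Brown} treated unmixed derivatives of all orders. Brown, Chousionis, Leykekhman and Urba\'nski \cite{BCLU} obtained sharp first and second order bounds for continued fractions in every dimension. The method is to estimate the \emph{weights} $\|D\phi_\om\|^t$ of the compositions $\phi_\om$, and then to use the fact that the normalized iterates $F_t^\ell\mathbf 1$ converge together with their derivatives. That fact comes from the spectral theory of $F_t$ on $C^k$ for finite alphabets. In \cite{BCLU} a further compactness argument covers infinite alphabets.

For general planar iterated function systems, real analyticity of the invariant density was proved by Mauldin, Przytycki and Urba\'nski \cite{MPU}; see also \cite[Section 6.1]{MU}. The general quantitative result is due to Chousionis, Leykekhman, Urba\'nski and Wendt \cite[Theorem 3.1]{CLUW}. For every finitely irreducible maximal CGDMS in $\R^n$, $n\ge2$, they proved that
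\begin{enumerate}
\item $\rho_t$ is real analytic on a neighborhood of the phase space;
\item \eqref{eq:shape} holds for all $\alpha$, with explicit constants, if the maps are M\"obius;
\item \eqref{eq:shape} holds for all $\alpha$, with other explicit constants, if $n=2$.
\end{enumerate}
Theirs is the only proof of the full statement known to us. It first uses Gibbs states and almost periodicity to show that the Ces\`aro means of the normalized iterates converge, both on the phase space and on a larger set. It then continues these means holomorphically into $\C^n$, by one construction for M\"obius maps and another for planar maps, and applies the theorems of Montel and Cauchy in several variables.

Our purpose is to show that none of this is needed. On a small cylinder $\rho_t$ is nearly constant. The iterated eigenvalue equation therefore says, by itself, that $\rho_t$ is a uniform limit of finite positive combinations of weights. An inequality of the form \eqref{eq:shape} survives positive combinations, and by the Arzel\`a--Ascoli theorem it survives the limit. What remains is to estimate one weight. For a M\"obius map we use the binomial series. For a planar map we use Parseval's identity and the upper bound in Koebe's distortion theorem. Analyticity is then a consequence of the bounds, whereas in \cite{CLUW} the bounds are a consequence of analytic continuation.

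Several ingredients are borrowed. The idea of passing inequalities from the weights to the eigenfunction is that of \cite{FN}. It also appears in \cite[Corollary 3.3]{CLUW}, where it relies on the holomorphic convergence described above, and it is combined with compactness in $C^k$ in \cite{BCLU}. The quadratic estimate behind the M\"obius constant is taken from \cite{CLUW}. Applying Parseval's identity to $(\phi')^{t/2}$ is a classical device in the study of integral means; see \cite[Chapter 8]{Pom}. Our contribution is to replace the convergence theory by the direct approximation, and the planar complexification by the estimate \eqref{eq:parseval}.

Section \ref{sec:prelim} contains the definitions and the classical facts about conformal maps that we quote. In Section \ref{sec:bounds} we prove Theorem \ref{thm:main} and deduce the theorem of \cite{CLUW} in its original form as Corollary \ref{cor:CLUW}. Section \ref{sec:app} compares the constants in an example.

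\section{Preliminaries}\label{sec:prelim}

\subsection{Conformal graph directed Markov systems}

Let $n\ge2$ and let $U\subset\R^n$ be open and connected. We call an injective $C^1$ map $\phi:U\to\R^n$ \emph{conformal} if each $D\phi(y)$ is a positive multiple of an orthogonal map, and we write $\|D\phi(y)\|$ for this multiple. M\"obius maps are allowed to reverse orientation. We use three textbook facts.

\begin{itemize}
\item[(C1)] (Liouville; see \cite[Theorem 19.2.1]{URM}.) A conformal map is holomorphic or antiholomorphic if $n=2$, and is M\"obius if $n\ge3$.
\item[(C2)] (See \cite[Section 3.5]{Beardon}.) If $\phi:U\to\R^n$ is M\"obius, then $\|D\phi(y)\|$ is either constant or a constant multiple of $|y-a|^{-2}$ for some $a\notin U$.
\item[(C3)] (Koebe; see \cite[Theorem 2.5]{Duren}.) If $\phi$ is holomorphic and injective on the disk $B(x,d)\subset\C$, $0<r<1$ and $|y-x|=rd$, then
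\[
|\phi'(y)|\le\kappa(r)\,|\phi'(x)|,\qquad\text{where }\ \kappa(r):=\frac{1+r}{(1-r)^3}.
\]
\end{itemize}

Consider a directed multigraph with a finite vertex set $V$ and a countable edge set $E$. An edge $e$ has an initial vertex $\ini(e)$ and a terminal vertex $\ter(e)$, and every vertex occurs in both roles. A finite or infinite word $\om=\om_1\om_2\cdots$ in the edges is \emph{admissible} if $\ter(\om_j)=\ini(\om_{j+1})$ for all consecutive letters. We write $E^\ell(v)$ for the set of admissible words of length $\ell\geq1$ whose last edge has terminal vertex $v$, and we put $E^*(v)=\bigcup_{\ell\ge1}E^\ell(v)$.

\begin{defn}
A \emph{maximal CGDMS} $\cS$ on this graph consists of
\begin{enumerate}
\item for each $v\in V$, a nonempty compact set $X_v=\overline{\Int(X_v)}$ and an open connected set $W_v$ with $X_v\subset W_v\subset\R^n$;
\item for each $e\in E$, a conformal map $\phi_e:W_{\ter(e)}\to W_{\ini(e)}$ that sends $X_{\ter(e)}$ into $X_{\ini(e)}$ and is $\theta$-Lipschitz on $X_{\ter(e)}$, where $\theta<1$ is independent of $e$.
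\end{enumerate}
It is \emph{irreducible} if for all $a,b\in E$ there is a finite, possibly empty, word $\gamma$ such that $a\gamma b$ is admissible. It is \emph{finitely irreducible} if finitely many words $\gamma$ suffice.
\end{defn}

The definition in \cite{CLUW} has further requirements, which our proof does not use. In particular it provides compact sets $S_v$ with
\[
X_v\subset\Int(S_v)\subset S_v\subset W_v,\qquad \phi_e(S_{\ter(e)})\subset S_{\ini(e)}.
\]
As in \cite{CLUW}, $X$ and $S$ denote the disjoint unions of the $X_v$ and of the $S_v$, and
\[
\eta_\cS=\min_{v\in V}\dist(X_v,\partial W_v).
\]

For $\om\in E^\ell(v)$, the map $\phi_\om=\phi_{\om_1}\circ\dots\circ\phi_{\om_\ell}$ is conformal on $W_v$. We call $\phi_\om(X_v)$ the \emph{cylinder} of $\om$. It satisfies
\begin{equation}\label{eq:diam}
\diam\phi_\om(X_v)\le\theta^\ell\diam X_v.
\end{equation}
The cylinders of the initial segments of an infinite admissible word decrease to a point. These points form the \emph{limit set} $J$.

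\subsection{\texorpdfstring{The eigenfunction $\rho_t$}{The eigenfunction}}

For $t\ge0$ and $\om\in E^*(v)$, the \emph{weight} of $\om$ is the smooth positive function
\[
w_\om(y)=\|D\phi_\om(y)\|^t,\qquad y\in W_v.
\]
Put $Z_\ell=\sum_{v}\sum_{\om\in E^\ell(v)}\max_{X_v}w_\om$, and let $\Fin(\cS)$ be the set of $t\geq0$ with $Z_1<\infty$. For such $t$, the Perron--Frobenius operator on $C(X)$ is
\[
F_tg(y)=\sum_{\ter(e)=v}w_e(y)\,g(\phi_e(y)),\qquad y\in X_v,
\]
and $\lambda=\lim_\ell Z_\ell^{1/\ell}=\inf_\ell Z_\ell^{1/\ell}>0$ is the exponential of the pressure.

The theorem of \cite{CLUW} concerns the continuous function $\rho_t:X\to[0,\infty)$ with $F_t\rho_t=\lambda\rho_t$ and $\int\rho_t\,dm_t=1$. Here $m_t$ is the conformal measure, a probability measure carried by $J$. Of the normalization we use only that $\rho_t$ does not vanish identically on $J$. Our proof applies to every continuous nonnegative solution with this property, so it does not depend on uniqueness. For existence see Remark \ref{rem:exist}.

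Iterating the eigenvalue equation and using the chain rule, we get
\begin{equation}\label{eq:eigen}
\rho_t(y)=\lambda^{-\ell}\sum_{\om\in E^\ell(v)}\rho_t(\phi_\om(y))\,w_\om(y),\qquad y\in X_v,\quad\ell\ge1.
\end{equation}

\begin{lem}\label{lem:pos}
If $\cS$ is irreducible, then $\rho_t>0$ on $X$.
\end{lem}

\begin{proof}
The function $\rho_t$ is positive at a point of $J$. By continuity and \eqref{eq:diam}, it is positive on the cylinder of some word $\tau$. Given $v$, irreducibility extends $\tau$ to a word $\om\in E^*(v)$. The cylinder of $\om$ lies in that of $\tau$, so the term of $\om$ in \eqref{eq:eigen} is positive on $X_v$.
\end{proof}

\section{\texorpdfstring{Derivative bounds for $\rho_t$}{Derivative bounds}}\label{sec:bounds}

For a multi-index $\alpha$ we write $|\alpha|=\sum_j\alpha_j$, $\alpha!=\prod_j\alpha_j!$ and $D^\alpha=\partial_1^{\alpha_1}\cdots\partial_n^{\alpha_n}$. For $0<s<\sqrt2-1$ we put
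\[
c(s)=(1-2s-s^2)^{-1}.
\]

\begin{thm}\label{thm:main}
Let $\cS$ be an irreducible maximal CGDMS in $\R^n$, $n\ge2$, let $t\in\Fin(\cS)$ and let $v\in V$.
\begin{enumerate}
\item The restriction of $\rho_t$ to $X_v$ extends to a positive real analytic function $f$ on all of $W_v$.
\item If $\cS$ consists of M\"obius maps, then for every ball $B(x,d)\subset W_v$, every $\alpha$ and every $0<s<\sqrt2-1$,
\begin{equation}\label{eq:mob}
|D^\alpha f(x)|\le\alpha!\left(\frac{\sqrt n}{sd}\right)^{|\alpha|}c(s)^t f(x).
\end{equation}
\item If $n=2$, then for every disk $B(x,d)\subset W_v$, every $\alpha$ and every $0<r<1$,
\begin{equation}\label{eq:plane}
|D^\alpha f(x)|\le\frac{|\alpha|!}{(rd)^{|\alpha|}}\,\kappa(r)^t f(x).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
We first prove the two inequalities for a single weight $w=w_\om$, $\om\in E^*(v)$, in place of $f$. We then pass to $\rho_t$.

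\smallskip
\emph{Step 1: a M\"obius weight satisfies \eqref{eq:mob}.}
By (C2),
\[
\frac{w(x+h)}{w(x)}=\bigl(1+2\,b\cdot h+|b|^2|h|^2\bigr)^{-t},
\]
where $b=0$ or $b=(x-a)/|x-a|^2$. In both cases $|b|\le1/d$. The binomial series of $(1-z)^{-t}$ has nonnegative coefficients. Hence the Taylor coefficients in $h$ of the right side are bounded in modulus by those of $(1-Q(h))^{-t}$, where
\[
Q(h)=2\sum_j|b_j|h_j+|b|^2\sum_jh_j^2.
\]
For $\delta=sd/\sqrt n$ we have $Q(\delta,\dots,\delta)\le2s+s^2<1$, because $\sum_j|b_j|\le\sqrt n/d$. Therefore
\[
\sum_\alpha\frac{|D^\alpha w(x)|}{\alpha!}\,\delta^{|\alpha|}\le c(s)^t\,w(x).
\]
Keeping one term of the sum gives \eqref{eq:mob}.

\smallskip
\emph{Step 2: a planar weight satisfies \eqref{eq:plane}.}
Let $\phi$ be whichever of $\phi_\om$ and $\overline{\phi_\om}$ is holomorphic. Since $\phi'$ has no zeros, on $B(x,d)$ we can write
\[
w=g\bar g,\qquad g(z)=\phi'(z)^{t/2}=\sum_{j\ge0}a_j(z-x)^j.
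\]
Every partial derivative of order $j$ of $g$ or $\bar g$ has modulus $j!\,|a_j|$ at $x$. Put $k=|\alpha|$ and $R=rd$. The product rule writes $D^\alpha(g\bar g)$ as a sum of $2^k$ terms, and in $\binom kj$ of them exactly $j$ derivatives fall on $g$. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{eq:parseval}
\begin{split}
|D^\alpha w(x)|\le k!\sum_{j=0}^k|a_j|\,|a_{k-j}|
&\le\frac{k!}{R^k}\sum_{j\ge0}|a_j|^2R^{2j}\\
&=\frac{k!}{R^k}\int_0^{2\pi}w(x+Re^{i\vartheta})\,\frac{d\vartheta}{2\pi}.
\end{split}
\end{equation}
By (C3), $w\le\kappa(r)^tw(x)$ on the circle of integration. This gives \eqref{eq:plane}.

\smallskip
\emph{Step 3: $\rho_t$ is a limit of positive combinations of weights.}
Fix $x_0\in X_v$ and an integer $m\ge1$. By Lemma \ref{lem:pos}, $\log\rho_t$ is uniformly continuous on $X$. By \eqref{eq:diam} we can choose $\ell$ so that it varies by at most $1/m$ on the cylinder of each $\om\in E^\ell(v)$. By Dini's theorem the series \eqref{eq:eigen} converges uniformly on $X_v$. So its partial sum over some finite set $\Omega\subset E^\ell(v)$ lies between $e^{-1/m}\rho_t$ and $\rho_t$. Replace $\rho_t(\phi_\om(y))$ by $\rho_t(\phi_\om(x_0))$ in this partial sum. The result,
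\[
f_m=\lambda^{-\ell}\sum_{\om\in\Omega}\rho_t(\phi_\om(x_0))\,w_\om,
\]
is defined on all of $W_v$, and on $X_v$ it satisfies $e^{-2/m}\rho_t\le f_m\le e^{1/m}\rho_t$.

\smallskip
\emph{Step 4: passage to the limit.}
By Steps 1 and 2 and the triangle inequality, every $f_m$ satisfies \eqref{eq:mob} if the maps are M\"obius, and \eqref{eq:plane} if $n=2$. By (C1) at least one of these cases occurs. Since $|\alpha|!\le2^{|\alpha|}\alpha!$ when $n=2$, there are constants $A_1,A_2$, depending only on $n$ and $t$, such that
\begin{equation}\label{eq:all}
|D^\alpha f_m(x)|\le A_1\,\alpha!\,(A_2/d)^{|\alpha|}f_m(x)\qquad\text{whenever }B(x,d)\subset W_v.
\end{equation}
The case $|\alpha|=1$ shows that $\nabla\log f_m$ is locally bounded on $W_v$, uniformly in $m$. Since $W_v$ is connected and $f_m(x_0)\to\rho_t(x_0)>0$, the same is true of $\log f_m$. By \eqref{eq:all} it is then true of each $D^\alpha f_m$.

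By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $(f_m)$ converges locally uniformly, with all derivatives, to a positive smooth function $f$ on $W_v$. By Step 3, $f=\rho_t$ on $X_v$. The inequalities pass to the limit, which proves (2) and (3).

Finally, $f$ satisfies \eqref{eq:all} too. So near any point of $W_v$ its Taylor remainder of order $N$ is at most $C(nA_2|h|/d)^N$, with $C,d>0$ independent of $N$. This tends to $0$ for small increments $h$, which proves (1).
\end{proof}

We now write $\rho_t$ also for the extension. Since $X_v=\overline{\Int(X_v)}$, all smooth extensions have the same derivatives on $X_v$.

\begin{cor}[{\cite[Theorem 3.1]{CLUW}}]\label{cor:CLUW}
Suppose that $\cS$ is a finitely irreducible maximal CGDMS in $\R^n$, $n\ge2$, and that $t\in\Fin(\cS)$. Then $\rho_t$ extends real analytically to $\Int(S)$, and the following hold for all $x\in X$ and all $\alpha$.
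\begin{enumerate}
\item If $\cS$ consists of M\"obius maps and $0<u<s<\sqrt2-1$, then
\[
|D^\alpha\rho_t(x)|\le\alpha!\left(\frac{\sqrt n}{u\,\eta_\cS}\right)^{|\alpha|}c(s)^t\rho_t(x).
\]
\item If $n=2$, $0<s<r<1$, $M>1$, $L>2$ and $C_r=\log\frac{(1+r)^3}{(1-r)^5}$, then
\[
|D^\alpha\rho_t(x)|\le\alpha!\left(\frac{ML}{s\,\eta_\cS}\right)^{|\alpha|}
\exp\left(tC_r\Bigl(\frac L{L-2}\Bigr)^2\right)\rho_t(x).
\]
\end{enumerate}
\end{cor}

\begin{proof}
We have $\Int(S_v)\subset W_v$, and for $x\in X_v$ we may let $d$ increase to $\eta_\cS$ in Theorem \ref{thm:main}. The first bound follows from $u<s$. The second follows from
\[
|\alpha|!\le2^{|\alpha|}\alpha!,\qquad\frac2r\le\frac{ML}s,\qquad
\log\kappa(r)\le C_r\le C_r\Bigl(\frac L{L-2}\Bigr)^2.\qedhere
\]
\end{proof}

This completes the proof of the theorem of \cite{CLUW}. The two remarks below are complements and were not used in it.

\begin{remark}\label{rem:exist}
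The existence of $\rho_t$ is presupposed in Corollary \ref{cor:CLUW}. It also follows from Steps 1 and 2, by the classical resolvent argument for positive operators. For $\mu>\lambda$ put $g_\mu=\sum_{\ell\ge0}\mu^{-\ell}F_t^\ell\mathbf1$. The series converges uniformly, since $F_t^\ell\mathbf1\le Z_\ell$.

As in Step 4, the first order bounds show that on each $X_v$ the functions $\log w_\om$ are equicontinuous and have uniformly bounded oscillation. The functions $\log g_\mu$ inherit both properties. The bounded oscillation also gives $\|g_\mu\|_\infty\ge c_0\sum_{\ell\geq1}\mu^{-\ell}Z_\ell$ with $c_0>0$ independent of $\mu$. This tends to infinity as $\mu\downarrow\lambda$, because $Z_\ell\ge\lambda^\ell$.

Let $\rho$ be a uniform limit point of $g_\mu/\|g_\mu\|_\infty$ as $\mu\downarrow\lambda$. From $F_tg_\mu=\mu(g_\mu-\mathbf1)$ we get $F_t\rho=\lambda\rho$. Moreover $\rho$ is positive on the whole of some $X_v$, and $X_v$ meets $J$. By Lemma \ref{lem:pos}, $\rho$ is positive on $X$, so it can be normalized.
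\end{remark}

\begin{remark}\label{rem:S}
The numerical method of \cite{CLUW} uses a positive continuous function $\tilde\rho_t$ on $S$ that extends $\rho_t$ and satisfies \eqref{eq:eigen} on each $S_v$. It coincides with our extension, so Theorem \ref{thm:main} also contains the bounds of \cite[Remark 3.2]{CLUW}.

Indeed, for $\om\in E^\ell(v)$ we have $\|D\phi_\om\|\le\theta^\ell$ on $\Int(X_v)$. By the first order bounds of Steps 1 and 2 with $t=1$, it follows that $\|D\phi_\om\|\le C_K\theta^\ell$ on each compact set $K\subset W_v$. Any two points of $S_v$ can be joined by a path of bounded length in one such $K$, so $\diam\phi_\om(S_v)\le C\theta^\ell$. Steps 3 and 4 now apply with $S_v$ and $\tilde\rho_t$ in place of $X_v$ and $\rho_t$. They extend $\tilde\rho_t$ analytically to $W_v$. This extension agrees with $f$ on $\Int(X_v)$, hence everywhere.
\end{remark}

\section{An application}\label{sec:app}

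In \cite[Sections 5.2 and 6.3]{CLUW} the planar bound is applied to a system of three quadratic polynomials, with $S=\overline B(0,0.21)$, $W=B(0,1.2)$ and $0<t\le0.693$. The estimates obtained there on $S$ are
\[
|\nabla\tilde\rho_t|\le435\,\tilde\rho_t,\qquad\max_{|\alpha|=2}|D^\alpha\tilde\rho_t|\le24205\,\tilde\rho_t.
\]
By Remark \ref{rem:S} we may use \eqref{eq:plane} with $d=0.99$. Take $r=0.3$ for the gradient and $r=0.5$ for the second derivatives. The two constants become
\[
\frac{\sqrt2\,\kappa(0.3)^{0.693}}{0.3\cdot0.99}<12
\qquad\text{and}\qquad
\frac{2\,\kappa(0.5)^{0.693}}{(0.5\cdot0.99)^2}<46.
\]
The bound in \cite{CLUW} for the interpolation error is proportional to the second constant and increasing in the first. On any given mesh it therefore drops by a factor of more than $500$.

\begin{thebibliography}{99}

\bibitem{Beardon}
A.~F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

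\bibitem{Bowen}
R. Bowen, \emph{Hausdorff dimension of quasicircles}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{50} (1979), 11--25.

\bibitem{Brown}
J. Brown, \emph{Rigorous high-order Hausdorff dimension estimation of limit sets of continued fraction iterated function systems via B-splines}, arXiv:2604.20812 (2026).

\bibitem{BCLU}
J. Brown, V. Chousionis, D. Leykekhman and M. Urba\'nski, \emph{Rigorous Hausdorff dimension estimates for continued fractions in $\R^d$ and applications to dimension spectra}, arXiv:2612.22903 (2026).

\bibitem{CLUW}
V. Chousionis, D. Leykekhman, M. Urba\'nski and E. Wendt, \emph{Rigorous Hausdorff dimension estimates for conformal fractals}, arXiv:2408.06330.

\bibitem{Duren}
P.~L. Duren, \emph{Univalent functions}, Grundlehren der mathematischen Wissenschaften 259, Springer, 1983.

\bibitem{FN}
R.~S. Falk and R.~D. Nussbaum, \emph{A new approach to numerical computation of Hausdorff dimension of iterated function systems: applications to complex continued fractions}, Integral Equations Operator Theory \textbf{90} (2018), Paper No.~61.

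\bibitem{MPU}
R.~D. Mauldin, F. Przytycki and M. Urba\'nski, \emph{Rigidity of conformal iterated function systems}, Compositio Math. \textbf{129} (2001), 273--299.

\bibitem{MU}
R.~D. Mauldin and M. Urba\'nski, \emph{Graph directed Markov systems: geometry and dynamics of limit sets}, Cambridge Tracts in Mathematics 148, Cambridge University Press, 2003.

\bibitem{Pom}
Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Grundlehren der mathematischen Wissenschaften 299, Springer, 1992.

\bibitem{URM}
M. Urba\'nski, M. Roy and S. Munday, \emph{Non-invertible dynamical systems, Vol.~2}, De Gruyter Expositions in Mathematics 69.2, De Gruyter, 2022.

\end{thebibliography}

\end{document}
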